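\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Platonic self-shrinkers from the round three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Ketover's theorem that $\R^3$ contains embedded self-shrinkers of genus $3$, $5$, $7$, $11$ and $19$ with Platonic symmetry. The proof follows a minimal surface in $\Sph^3$ along the line segment joining the round metric to the Gaussian metric. It uses neither min-max theory nor mean curvature flow.
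\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{self-shrinker} is a surface in $\R^3$ whose mean curvature $H$ and unit normal $\nu$ are related by
\[
H=\tfrac12\langle x,\nu\rangle .
\]
Self-shrinkers describe the blow-ups of mean curvature flow at its singularities. They are exactly the minimal surfaces of the Gaussian metric $e^{-|x|^2/4}\delta$, where $\delta$ is the Euclidean metric \cite{CM}.

The classical examples are the plane, the sphere, the cylinder and Angenent's torus \cite{A}. Gluing yields examples of large genus \cite{KKM,N}. In low genus, Chopp \cite{C} found self-shrinkers with Platonic symmetry numerically, and Ketover \cite{K} proved that such surfaces exist. We give a new proof of his theorem:

\begin{theorem}\label{main}
Let $G\subset O(3)$ be the full symmetry group of a Platonic solid with $g+1$ faces centered at the origin. Then there is a smooth, connected, properly embedded, $G$-invariant self-shrinker of genus $g$. In particular, genus $3$ occurs with tetrahedral symmetry $T_{12}$, genus $5$ and $7$ with octahedral symmetry $O_{24}$, and genus $11$ and $19$ with icosahedral symmetry $I_{60}$.
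\end{theorem}

The model for these surfaces is a pair of concentric spheres with one neck for each face of the solid.

We know of two earlier proofs. Ketover's uses two-parameter equivariant min-max theory for the Gaussian area, genus bounds for min-max limits, the catenoid estimate and Lusternik--Schnirelmann theory. Hoffman, Mart\'in and White \cite{HMW} obtain the surfaces as blow-ups of a mean curvature flow continued through singularities. Their argument rests on the multiplicity one theorem of Bamler--Kleiner \cite{BK} and the mean convex neighborhood theorem of Choi--Haslhofer--Hershkovits \cite{CHH}. Both proofs also use Brendle's classification of genus zero self-shrinkers \cite{B}. Of all these ingredients we keep only Brendle's theorem. The other results we quote are classical: compactness of embedded minimal surfaces of bounded area and genus, smoothness of harmonic maps from a surface to a sphere, and the Li--Yau inequality.

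Here is the idea. Consider the metrics
\begin{equation}\label{path}
\gamma_\lambda=\Big(\frac{1-\lambda}{(1+|x|^2/4)^{2}}+\lambda e^{-|x|^2/4}\Big)\delta,\qquad 0\le\lambda\le1 .
\end{equation}
For $\lambda<1$ they are smooth on $\Sph^3=\R^3\cup\{\infty\}$, and $\gamma_0$ is round. We count, modulo $2$, the $G$-invariant minimal surfaces isotopic to the model. None of these metrics has a stable closed minimal surface, so the count does not depend on $\lambda<1$. The round metric has one more symmetry, the reflection $\sigma$ in the equator, and surfaces that are not $\sigma$-invariant cancel in pairs. A $\sigma$-invariant surface is made of congruent quadrilaterals, and it corresponds to a critical point of a function of one variable, the modulus of the quadrilateral. This function has exactly one critical point. So the count is odd, and we let $\lambda\to1$.

Several ideas are borrowed. Minimal surfaces in $\Sph^3$ with these genera and symmetries were first constructed by Karcher, Pinkall and Sterling \cite{KPS}. Producing them from equivariant harmonic maps, by maximizing over conformal classes below area $8\pi$, is a simple instance of the method of Karpukhin, Kusner, McGrath and Stern \cite{KKMS}. For their uniqueness within a conformal class, see Kusner--Wang \cite{KW}. Our eigenvalue arguments adapt those of Choe and Soret \cite{CS}, and the comparison of the second variations of area and energy is due to Ejiri and Micallef \cite{EM}. Degree theory for varying metrics is due to White \cite{W1}; for parity counts with symmetry see Hoffman--White \cite{HW}. We prove the versions that we need.

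Section 1 treats the round metric. In Section 2 we deform the metric and prove Theorem \ref{main}.

\section{Platonic minimal surfaces in the round sphere}

Fix the solid, and let $q$ be the number of edges at each vertex. The group $G$ acts irreducibly and is generated by reflections, whose mirrors cut $\R^3$ into chambers. Regard $\R^3$ as the hyperplane $\{x_4=0\}$ of $\R^4$, let $\sigma$ be the reflection in it, and put $\Gamma=G\times\langle\sigma\rangle$.

Let $p,m,v\in\Sph^2$ point to the center of a face, the midpoint of an edge of that face, and an endpoint of that edge. Let $n=(0,0,0,1)$. The spherical tetrahedron $T=pmvn$ is a fundamental domain for $\Gamma$, and its dihedral angles are at most $\pi/2$. Its faces are
\[
T_1=pmv,\qquad T_2=pmn,\qquad T_3=mvn,\qquad T_4=pvn .
\]
Let $\sigma_i$ be the reflection in $T_i$. Thus $\sigma_1=\sigma$, and $\sigma_2,\sigma_3,\sigma_4$ generate $G$. The cone $C$ over $T_1$ is a chamber of $G$.

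Let $D=[0,1]^2$, with coordinates $(s,t)$ and sides
\[
D_1=\{s=0\},\quad D_2=\{t=0\},\quad D_3=\{s=1\},\quad D_4=\{t=1\}.
\]
Form a closed, connected, orientable surface $S$ from $\Gamma\times D$ by identifying $(\varrho,z)$ with $(\varrho\sigma_i,z)$ for $z\in D_i$. Then $2q$ squares meet at the corner $D_3\cap D_4$, and four at each other corner. Hence $\chi(S)=|\Gamma|(\frac1{2q}-\frac14)$. For the five solids this is $-4,-8,-12,-20,-36$, so $S$ has genus $g$. The group $\Gamma$ acts on $S$, and the rectangle $D'=D\cup\sigma D=[-1,1]\times[0,1]$ is a fundamental domain for $G$. We call the $G$-translates of $D'$ \emph{tiles}.

For $\tau>0$, the flat metric $ds^2+\tau^2dt^2$ on each square makes $S$ a Riemann surface $S_\tau$. Integrals over $S_\tau$ are taken in a smooth invariant conformal metric, and ``conformal'' maps may reverse orientation.

\begin{lemma}\label{hopf}
If the real part of a holomorphic quadratic differential $\eta$ on $S_\tau$ is $G$-invariant, then it is a constant multiple of $ds^2-\tau^2dt^2$.
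\end{lemma}

\begin{proof}
The tensor $ds^2-\tau^2dt^2$ is the real part of the holomorphic quadratic differential $\eta_0=(ds\pm i\tau\,dt)^2$. Its zeros are the corners where $2q$ squares meet, and they have order $q-2$. At such a corner $\eta$ is invariant under a rotation of order $q$, so it vanishes to order at least $q-2$. Hence $\eta/\eta_0$ is holomorphic, and so constant. Invariance under $\sigma_2$ makes the constant real.
\end{proof}

The next lemma will give uniqueness and nondegeneracy in this section, and the area bound in the next.

\begin{lemma}\label{positive}
Let $w>0$ and $U$ be smooth $G$-invariant functions on $S_\tau$. Let $u:S_\tau\to\R^3$ be a nonzero $G$-equivariant solution of $\dv(w\nabla u)+Uu=0$ with $u(D')\subset C$. Then
\[
\int w|\nabla V|^2-U|V|^2\ge0
\]
for every $G$-equivariant $V\in H^1(S_\tau;\R^3)$, with equality only if $V$ is a constant multiple of $u$.
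\end{lemma}

\begin{proof}
By irreducibility $u(S)$ spans $\R^3$, and by unique continuation so does the image of any nonempty open set. Let $\alpha$ be the unit normal of a mirror, and let $F\subset S$ be the fixed set of the corresponding reflection. Both $\alpha\cdot u$ and $\alpha\cdot V$ vanish on $F$. Adjacent tiles are mapped by $u$ into adjacent chambers, and $\alpha^\perp$ separates these chambers only if the common side lies in $F$. So $\alpha\cdot u$ does not change sign on any component of $S\setminus F$, and is a first Dirichlet eigenfunction there. Therefore
\[
\int w|\nabla(\alpha\cdot V)|^2-U(\alpha\cdot V)^2\ge0,
\]
and equality forces $\alpha\cdot V=c_\alpha\,\alpha\cdot u$ on $D'$. Now sum over the mirrors. The quadratic form $\sum(\alpha\cdot x)^2$ is $G$-invariant, hence a positive multiple of $|x|^2$. This proves the inequality.

In the case of equality, $V=Bu$ on $D'$ for a matrix $B$, and every $\alpha$ is an eigenvector of $B^T$. The normals do not all lie in the union of a line and a plane, so $B$ is scalar.
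\end{proof}

Let $\cA$ be the set of $H^1$ maps $u:D\to T$ with $u(D_i)\subset T_i$ for each $i$. We extend them $\Gamma$-equivariantly to $S$ and write $u=(u',u_4)\in\R^3\times\R$. The energy of $u$ on $S_\tau$ is
\[
E_\tau(u)=\frac{|\Gamma|}2\int_D\big(\tau|u_s|^2+\tau^{-1}|u_t|^2\big)\,ds\,dt,
\qquad\text{and we set}\qquad \cE(\tau)=\inf_{\cA}E_\tau .
\]
Let $y_\tau$ be the Riemann map from $(D,ds^2+\tau^2dt^2)$ onto the triangle $T_1$ that sends the corners $(1,0),(1,1),(0,1)$ to $m,v,p$. It sends $D_1\cup D_2$ to the arc $pm=T_1\cap T_2$, so it belongs to $\cA$. It takes values in $\Sph^2$, and
\begin{equation}\label{test}
E_\tau(y_\tau)=|\Gamma|\operatorname{Area}(T_1)=8\pi .
\end{equation}

Suppose that $u\in\cA$ is a smooth harmonic map $S_\tau\to\Sph^3$, so that $\Delta u+|\nabla u|^2u=0$. For scalar or vector valued $V$ put
\[
Q(V)=\int|\nabla V|^2-|\nabla u|^2|V|^2 .
\]
We have the following two facts.
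\begin{enumerate}
\item[(a)] $Q\ge0$ on $G$-equivariant maps to $\R^3$, and it vanishes only on multiples of $u'$.
\item[(b)] If $u_4\not\equiv0$, then $Q\ge0$ on $\sigma$-odd functions, and it vanishes only on multiples of $u_4$.
\end{enumerate}
Indeed, (a) is Lemma \ref{positive}, since $|u'|=1$ on $D_1$. For (b), $u_4$ is nonnegative on the connected half $G\cdot D$ of $S$ and vanishes on its boundary, so it is the first Dirichlet eigenfunction.

\begin{lemma}\label{minimizer}
The energy $E_\tau$ has a unique minimizer $u_\tau$ in $\cA$, and $u_\tau$ is a smooth harmonic map. Any smooth harmonic $u\in\cA$ with $u_4\not\equiv0$ equals $u_\tau$. The function $\cE$ is differentiable, and $\cE'(\tau)=0$ if and only if $u_\tau$ is weakly conformal.
\end{lemma}

\begin{proof}
A minimizer $u$ exists because $\cA$ is weakly closed. Let $\Pi$ be the nearest point projection of $\R^4$ onto the convex cone over $T$. It is $1$-Lipschitz, and $|\Pi(x)|\ge x\cdot z$ for all $z\in T$. As no dihedral angle is obtuse, orthogonal projection onto the mirror of $\sigma_i$ maps the cone into itself. Hence $\Pi$ maps each of these four mirrors into itself.

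Given a smooth $\Gamma$-equivariant $\Phi:S_\tau\to\R^4$, put $V=\Phi-(\Phi\cdot u)u$. On $D$ we have $|\Pi(u+\epsilon V)|\ge(u+\epsilon V)\cdot u=1$. So $\Pi(u+\epsilon V)/|\Pi(u+\epsilon V)|$ lies in $\cA$ and has no more energy than $u+\epsilon V$. Thus $E_\tau(u)\le E_\tau(u+\epsilon V)$ for all $\epsilon$, which gives
\[
\int\nabla u\cdot\nabla\Phi-|\nabla u|^2\,u\cdot\Phi=0 .
\]
By averaging over $\Gamma$ this holds for every $\Phi$. Weakly harmonic maps from a surface to a sphere are smooth \cite{H}, so $u$ is smooth.

Now let $u\in\cA$ be any smooth harmonic map and let $\tilde u\in\cA$. Since $|\tilde u|=1$,
\[
2E_\tau(\tilde u)-2E_\tau(u)=Q(\tilde u')+Q(\tilde u_4).
\]
If $u_4\not\equiv0$ or $\tilde u_4\equiv0$, both terms are nonnegative by (a) and (b). If they vanish, then $\tilde u'=cu'$. On $D_1$ both $\tilde u'$ and $u'$ are unit vectors in $C$, so $c=1$ and $\tilde u=u$. Any two minimizers fall under this case in one order or the other. This proves both uniqueness statements.

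As $\tau'\to\tau$, the maps $u_{\tau'}$ form a minimizing sequence for $E_\tau$. By uniqueness they converge to $u_\tau$ in $H^1$. The inequalities
\[
(E_{\tau'}-E_\tau)(u_{\tau'})\le\cE(\tau')-\cE(\tau)\le(E_{\tau'}-E_\tau)(u_\tau)
\]
then show that
\[
\cE'(\tau)=\frac{|\Gamma|}2\int_D\big(|\partial_su_\tau|^2-\tau^{-2}|\partial_tu_\tau|^2\big)\,ds\,dt.
\]
The Hopf differential of a harmonic map is holomorphic. So by Lemma \ref{hopf} the traceless part of the metric induced by $u_\tau$ is $c\,(ds^2-\tau^2dt^2)$ for a constant $c$, and the last formula reads $\cE'(\tau)=|\Gamma|c$.
\end{proof}

\begin{proposition}\label{critical}
The function $\cE$ has exactly one critical point $\tau_0$, and $u_{\tau_0}$ is a minimal embedding.
\end{proposition}

\begin{proof}
The four faces of $T$ have no common point, so $\cA$ contains no constant map and $\cE>0$. It does contain a map depending only on $s$, which runs along the edge $pn$, and one depending only on $t$, which runs along $mv$. Hence $\cE(\tau)\le c\min(\tau,\tau^{-1})$, and $\cE$ attains a maximum.

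Let $\tau$ be any critical point. Then $u=u_\tau$ is a branched minimal immersion. If $u_4\equiv0$, then $u\circ\sigma=u$, so $u_s=0$ along $D_1$, and by conformality $du=0$ there. This is impossible because branch points are isolated. Hence $u\ne y_\tau$, and by \eqref{test} the area of $u$ is less than $8\pi$. The Li--Yau inequality \cite{LY} says that a closed branched minimal surface in $\Sph^3$ with a point of multiplicity $k$ has area at least $4\pi k$. (This is the monotonicity formula for the cone over the surface.) So $u$ is an unbranched embedding.

We claim that $\cE$ takes values less than $\cE(\tau)$ arbitrarily near $\tau$, on both sides. Each $\sigma_i$ fixes points outside $u(S)$, and so preserves the two sides of $u(S)$. Thus the unit normal $\nu$ is equivariant. By the Codazzi equation and Lemma \ref{hopf}, the second fundamental form is
\begin{equation}\label{second}
A=c\,(ds^2-\tau^2dt^2).
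\end{equation}
Here $c\neq0$ because $g>0$, and we choose $\nu$ so that $c>0$. So the principal curvatures are $\kappa\ge0$ in the $s$ direction and $-\kappa$ in the $t$ direction.

For small $\epsilon\ne0$, the parallel surface $u_\epsilon=u\cos\epsilon+\nu\sin\epsilon$ is an equivariant embedding. It therefore maps no interior point of $D$ to a mirror, and by continuity $u_\epsilon\in\cA$. Its area is $\int(\cos^2\epsilon-\kappa^2\sin^2\epsilon)<\cE(\tau)$. Its induced metric on $D$ is conformal to $ds^2+\beta^2dt^2$, where
\[
\beta=\tau\,\frac{\cos\epsilon+\kappa\sin\epsilon}{\cos\epsilon-\kappa\sin\epsilon}.
\]
Let $\tau_\epsilon$ be the modulus of this quadrilateral. Reparametrizing $u_\epsilon$ conformally gives $\cE(\tau_\epsilon)<\cE(\tau)$. The modulus is the minimum of $\int_D(\beta\phi_s^2+\beta^{-1}\phi_t^2)$ over functions with $\phi=0$ on $D_1$ and $\phi=1$ on $D_3$. Hence $\inf\beta\le\tau_\epsilon\le\sup\beta$. So $\tau_\epsilon\to\tau$ as $\epsilon\to0$, and $\tau_\epsilon-\tau$ has the sign of $\epsilon$. This proves the claim.

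If there were two critical points, the minimum of $\cE$ on the interval between them would, by the claim, be attained in the interior. That would be a critical point violating the claim.
\end{proof}

Put $\Sigma_0=u_{\tau_0}(S)$. It avoids the poles $\pm n$, where its tangent plane would have to be $G$-invariant. Let $\cS$ be the set of surfaces obtained from $\Sigma_0$ by isotopies of $\Sph^3$ that commute with $G$. Then $\sigma\cS=\cS$. These isotopies fix the poles and preserve each mirror of $G$. So every $\Sigma\in\cS$ avoids the poles and meets $T\cup\sigma T$ in a quadrilateral with the same pattern of sides as $D'$. By the Riemann mapping theorem and Schwarz reflection, there are a number $\tau$ and a $G$-equivariant conformal diffeomorphism
\begin{equation}\label{param}
u:S_\tau\to\Sigma\qquad\text{with}\qquad u(D')=\Sigma\cap(T\cup\sigma T).
\end{equation}

\begin{proposition}\label{round}
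In the round metric, $\Sigma_0$ is the only $\sigma$-invariant minimal surface in $\cS$. It has no nonzero $G$-invariant Jacobi field.
\end{proposition}

\begin{proof}
Let $\Sigma\in\cS$ be minimal and $\sigma$-invariant, and take $u$ as in \eqref{param}. Then $u^{-1}\sigma u$ is a conformal automorphism of the rectangle $D'$ that preserves the sides $t=0$ and $t=1$. It is not the identity, since $\Sigma$ is not the equator. So it is the reflection $s\mapsto-s$. Thus $u$ is $\Gamma$-equivariant, and $u_4$ vanishes on $D'$ exactly where $s=0$. After replacing $u$ by $u\circ\sigma$ if necessary, $u\in\cA$. By Lemma \ref{minimizer}, $u=u_\tau$ and $\cE'(\tau)=0$. Hence $\Sigma=\Sigma_0$.

Now let $u=u_{\tau_0}$ and use the induced metric, so that $|\nabla u|^2=2$. We first add a third fact to (a) and (b).
\begin{enumerate}
\item[(c)] $Q$ is positive definite on $\Gamma$-invariant functions of mean zero.
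\end{enumerate}
Let $\mu$ be the least positive eigenvalue of $-\Delta$ on $\Gamma$-invariant functions, with eigenfunction $\phi$. This is the second Neumann eigenvalue of $D$. By Courant's theorem, $\{\phi>0\}$ and $\{\phi<0\}$ are connected in $D$. They cannot both meet all four sides, since a path from $D_1$ to $D_3$ meets every path from $D_2$ to $D_4$. Say $\{\phi>0\}$ misses $D_i$, and let $z$ be the vertex of $T$ opposite $T_i$. Then $V=\phi_+z$ extends from $D$ to a $\Gamma$-equivariant map. It is nonzero but vanishes on an open set, so (a) and (b) give
\[
0<Q(V)=|\Gamma|(\mu-2)\int_D\phi_+^2 .
\]
Thus $\mu>2$, which is (c).

Let $I(f)=\int|\nabla f|^2-(|A|^2+2)f^2$ be the second variation of area. Let $f$ be $G$-invariant with $\int f|A|^2=0$. By Lemma \ref{hopf} and \eqref{second}, the invariant tensor $fA$ is orthogonal to the real parts of all holomorphic quadratic differentials. These form the cokernel of the elliptic operator that sends a vector field $X$ to the traceless part of the Lie derivative of the metric along $X$. The operator is injective because $g\ge2$. So there is a unique tangent field $X$ for which the variation $V=f\nu+X$ preserves the conformal class to first order. This $V$ is $G$-equivariant and depends linearly on $f$. The difference between energy and area is quadratic in the traceless part of the induced metric. So their second variations along $V$ agree, that is, $I(f)=Q(V)$.

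Suppose in addition that $\int V_4=0$. Splitting $V_4$ into its $\sigma$-odd and $\sigma$-even parts, we get $Q(V)\ge0$ from (a), (b) and (c). Equality requires $V=(au',bu_4)$. Then $V\cdot u=0$ gives $a=0$, by evaluation on $D_1$, and then $b=0$. So $I$ is positive definite on a subspace of codimension at most two in the $G$-invariant functions.

On the other hand, $I$ has two $G$-invariant eigenfunctions with negative eigenvalues. One is the first eigenfunction. The other is $\nu_4$, which satisfies $\Delta\nu_4+|A|^2\nu_4=0$, is $\sigma$-odd, and is nonzero where $u_4$ is largest. A nonzero $G$-invariant Jacobi field would span, together with these two, a three-dimensional space on which $I\le0$. So there is none.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need two results from the literature. The first goes back to Choi and Schoen \cite{ChS}, and we use White's formulation.

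\begin{theorem}[{\cite[Theorem 1.1]{W2}}]\label{compactness}
Let metrics $\gamma^j$ on a $3$-manifold converge smoothly on compact sets to a metric $\gamma$. Let $\Sigma_j$ be properly embedded $\gamma^j$-minimal surfaces with uniformly bounded area and genus. Then a subsequence converges to a smooth, properly embedded $\gamma$-minimal surface. The convergence is smooth and of multiplicity one along every component that is two-sided and unstable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{B}}]\label{brendle}
A properly embedded self-shrinker in $\R^3$ in which any two loops have even intersection number is a plane, a cylinder or a round sphere.
\end{theorem}

Identify $\Sph^3$ with $\R^3\cup\{\infty\}$ by stereographic projection from $n$, scaled so that the equator is $\{|x|=2\}$. The round metric becomes the metric $\gamma_0$ of \eqref{path}, and $T\cup\sigma T$ becomes $C\cup\{\infty\}$. For $\lambda<1$, the metric $\gamma_\lambda$ is a smooth positive multiple of $\gamma_0$ on all of $\Sph^3$. In polar coordinates $r=|x|$ and $\omega=x/|x|$ it is $d\rho^2+w|d\omega|^2$, where $\rho$ is the distance to the origin and
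\[
w(r)=(1-\lambda)\frac{r^2}{(1+r^2/4)^2}+\lambda r^2e^{-r^2/4}.
\]
Both $r^2/(1+r^2/4)^2$ and $r^2e^{-r^2/4}$ have just one critical point in $(0,\infty)$, a nondegenerate maximum at $r=2$. So the same is true of $w$, and $w\le4/e$.

\begin{lemma}\label{area}
If $\lambda<1$ and $\Sigma\in\cS$ is $\gamma_\lambda$-minimal, then $\Sigma$ meets $\{|x|\le2\}$ and has area at most $64\pi/e$.
\end{lemma}

\begin{proof}
For $r_0>2$ the region $\{r\ge r_0\}$ is strictly mean convex. By the maximum principle, the minimum of $r$ on $\Sigma$ is at most $2$.

Identify $\Sigma$ with $S_\tau$ by \eqref{param}. The inclusion of $\Sigma$ is a harmonic map, so it is critical for $\int|\nabla\rho|^2+w|\nabla\omega|^2$. Varying only $\omega$ gives
\[
\dv(w\nabla\omega)+w|\nabla\omega|^2\omega=0 .
\]
Moreover $|\nabla\rho|^2+w|\nabla\omega|^2=2$ and $|\nabla\rho|\le1$, so $w|\nabla\omega|^2\ge1$. Apply Lemma \ref{positive} to $\omega$, with the unit vector valued map $V=y_\tau$. By \eqref{test},
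\[
\operatorname{Area}(\Sigma)\le\int w|\nabla\omega|^2\le\int w|\nabla y_\tau|^2\le\frac4e\cdot16\pi .\qedhere
\]
\end{proof}

\begin{lemma}\label{proper}
For each $\Lambda<1$, the set
\[
Z=\{(\lambda,\Sigma)\in[0,\Lambda]\times\cS:\ \Sigma\text{ is $\gamma_\lambda$-minimal}\}
\]
is compact in the smooth topology.
\end{lemma}

\begin{proof}
Suppose that a closed, connected, embedded $\gamma_\lambda$-minimal surface is stable. The normal component of any rotation field is a Jacobi field, and it has mean zero by the divergence theorem. By stability, a nonzero Jacobi field is a first eigenfunction and has a sign. So all rotation fields are tangent to the surface, which is therefore a sphere $\{|x|=r\}$ with $w'(r)=0$. But then $r=2$ and $w''(2)<0$, contradicting stability.

By Lemma \ref{area} and Theorem \ref{compactness}, any sequence in $Z$ thus has a subsequence that converges smoothly with multiplicity one. The limit surface is $G$-invariant, and the nearby surfaces of the sequence are normal graphs of invariant functions over it. So it belongs to $\cS$.
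\end{proof}

\begin{proposition}\label{degree}
For each $\Lambda\in(0,1)$ there is a $\gamma_\Lambda$-minimal surface in $\cS$.
\end{proposition}

\begin{proof}
Suppose not, so that $\lambda<\Lambda$ on $Z$. We perturb the path of metrics to $e^{h+\lambda k}\gamma_\lambda$, where $\xi=(h,k)$ is a pair of smooth functions on $\Sph^3$, with $h$ invariant under $\Gamma$ and $k$ invariant under $G$. At $\lambda=0$ the perturbed metric is still $\sigma$-invariant.

Let $(\lambda,\Sigma)\in Z$. The surfaces of $\cS$ near $\Sigma$ are the normal graphs of small $G$-invariant functions. Their mean curvature defines a smooth map from invariant $C^{2,\alpha}$ functions to invariant $C^{0,\alpha}$ functions. Its linearization is the Jacobi operator, which is Fredholm of index zero, with the invariant Jacobi fields as cokernel. The derivative of the mean curvature with respect to $\xi$ is $\partial_\nu(h+\lambda k)$.

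We claim that the two derivatives together are surjective. Given a nonzero invariant Jacobi field $f$, we must find $\xi$ with $\int_\Sigma f\,\partial_\nu(h+\lambda k)\ne0$. If $\lambda>0$, take $h=0$ and $\partial_\nu k=f$. If $\lambda=0$, then $\sigma\Sigma\ne\Sigma$ by Proposition \ref{round}. Choose a nonzero $G$-invariant function $\chi\ge0$ on $\Sigma$ supported in $\Sigma\setminus\sigma\Sigma$. Then choose a $G$-invariant $h_0$, supported away from $\sigma\Sigma$, with $\partial_\nu h_0=\chi f$. For $h=h_0+h_0\circ\sigma$ the integral is $\int\chi f^2$, which is positive by unique continuation. This proves the claim.

Surjectivity is an open condition and $Z$ is compact. So one finite-dimensional space $\cP$ of pairs $\xi$ suffices for all points of $Z$. Consider the triples $(\xi,\lambda,\Sigma)\in\cP\times[0,\Lambda]\times\cS$ for which $\Sigma$ is minimal in the perturbed metric. By the implicit function theorem, near $\{0\}\times Z$ they form a smooth manifold of dimension $\dim\cP+1$, whose boundary is $\{\lambda=0\}$.

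Let $N$ be a compact neighborhood of $\{0\}\times Z$ in this manifold, and let $N_\xi$ be its slice over $\xi$. As $\xi\to0$, the slices accumulate only on $\{0\}\times Z$. Hence for small $\xi$ they avoid the frontier of $N$. By Sard's theorem, for almost every small $\xi$ the slice $N_\xi$ is a compact $1$-manifold with boundary $N_\xi\cap\{\lambda=0\}$. So $\partial N_\xi$ has an even number of points.

The reflection $\sigma$ acts on the solutions with $\lambda=0$ and preserves $Z\cap\{\lambda=0\}$. For small $\xi$ it therefore maps $\partial N_\xi$ into $N$, and hence to itself. By Proposition \ref{round}, its fixed points in $\partial N_\xi$ tend to $\Sigma_0$ as $\xi\to0$. Since $\Sigma_0$ has no invariant Jacobi field, exactly one point of $\partial N_\xi$ is near $\Sigma_0$, and by uniqueness it is fixed. So $\partial N_\xi$ has an odd number of points, a contradiction.
\end{proof}

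The last lemma controls the genus when $\lambda\to1$.

\begin{lemma}\label{genus}
A connected, open, $G$-invariant subset $W$ of $S$ is either planar or of genus $g$.
\end{lemma}

\begin{proof}
The set $W\cap D'$ is connected, being the image of $W$ in $S/G=D'$. It meets the side $t=0$, since otherwise its orbit under the proper subgroup $\langle\sigma_3,\sigma_4\rangle$ would be an open and closed proper subset of $W$. In the same way it meets the side $t=1$.

Suppose that it misses one of the sides $s=\pm1$. The rectangle $D'$ with that side removed is homeomorphic to $T_1\setminus\{p\}$, with the other three sides matched to their mirrors. Extending equivariantly embeds $W$ in $\Sph^2$.

Otherwise $W\cap D'$ meets all four sides. The homotopy class of a generic loop in $S$ is determined by the sequence of sides of tiles that it crosses. Every such sequence is followed by a loop in $W$. So $H_1(W)\to H_1(S)$ is onto, the intersection form of $W$ has rank $2g$, and $W$ has genus $g$.
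\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_j\uparrow1$, and let $\Sigma_j\in\cS$ be $\gamma_{\lambda_j}$-minimal. Apply Lemma \ref{area} and Theorem \ref{compactness} in $\R^3$. A subsequence converges to a nonempty, properly embedded, $G$-invariant self-shrinker of finite Gaussian area. Let $M$ be one of its components. It is two-sided because it is properly embedded in $\R^3$.

Since the Gaussian area is finite, a cutoff function $\zeta$ that equals $1$ on a large ball satisfies
\begin{equation}\label{cutoff}
\int_M\big(|\nabla\zeta|^2-\tfrac12\zeta^2\big)e^{-|x|^2/4}<0 .
\end{equation}
The second variation of Gaussian area is $\int(|\nabla\zeta|^2-|A|^2\zeta^2-\frac12\zeta^2)e^{-|x|^2/4}$ (see \cite{CM}). So $M$ is unstable, and the convergence along $M$ is smooth with multiplicity one.

Every linear function $\ell$ satisfies $\Delta\ell-\frac12\langle x,\nabla\ell\rangle+\frac12\ell=0$ on $M$. A positive solution of this equation would make the integral in \eqref{cutoff} nonnegative for all compactly supported $\zeta$. Hence $M$ meets every mirror. Each reflection in $G$ then maps $M$ to a component that meets $M$. So $M$ is $G$-invariant.

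Exhaust $M$ by connected, relatively compact, $G$-invariant open sets $W$. For example, take the components of $M\cap\{|x|<R\}$ that contain a fixed orbit, for large $R$. Each $W$ embeds equivariantly in $\Sigma_j\cong S$ as a normal graph when $j$ is large. By Lemma \ref{genus}, either $M$ has genus $g$ or every $W$ is planar. In the second case $M$ is a plane, a cylinder or a sphere by Theorem \ref{brendle}. Planes and cylinders are not $G$-invariant, and a sphere does not embed in $S$. So $M$ has genus $g$.
\end{proof}

\subsection{Further discussion}
For every $\lambda<1$ the argument produces closed surfaces, and Brendle's theorem serves only to keep their handles from escaping to infinity in the limit. As in \cite{K} and \cite{HMW}, we do not determine whether the limit is compact. Nor do we know whether the three constructions give the same self-shrinkers. The flow method of \cite{HMW} shows in addition that its examples arise as singularities of flows of closed surfaces, which our method does not address.

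\end{document}
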